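\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Oh}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\cone}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\title{Transverse jets and foliations with singularities of pencil type}
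\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a foliation on a smooth projective surface is transversely projective whenever each of its singularities is a center or a radial point. The centers need only be centers up to a universal finite order: it suffices that their first seven focal values vanish. On the projective plane, the first focal value suffices and the foliation is a pencil of curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singularities of pencil type}
Let $\F$ be a holomorphic foliation on a smooth complex projective surface $X$. Locally, $\F$ is the kernel of a holomorphic 1-form with at most isolated zeros. In the terminology of \cite{faz2}, $\F$ has \emph{singularities of pencil type} if near each singular point this form can be taken either closed or equal to $x\,dy-y\,dx$. In \cite[Section 6]{faz2}, Fazoli studies these foliations on $\Pj^2$ through the first sheaf of transverse jets of the Bott connection. He finds an invariant curve of small degree, and he shows that $\F$ is a pencil when its radial points are suitably placed.

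Behind these results lies a local-to-global question: what does integrability at the singular points impose on the whole foliation? On an arbitrary surface there need not be a rational first integral. Suspensions, the foliations of compact irreducible quotients of the bidisc, and their pull-backs under general finite maps all have singularities of pencil type. These examples are \emph{transversely projective}: there are rational 1-forms $\omega_0\neq0$, $\omega_1$, $\omega_2$ such that $\omega_0$ defines $\F$ and
\begin{equation}\label{E:sl2}
d\omega_0+\omega_0\wedge\omega_1=0,\qquad
d\omega_1+2\omega_0\wedge\omega_2=0,\qquad
d\omega_2+\omega_1\wedge\omega_2=0 .
\end{equation}
We show that this is always the case.

\begin{THM}\label{THM:A}
Every foliation with singularities of pencil type on a smooth projective surface is transversely projective.
\end{THM}

The structure theorem of Loray, Pereira and Touzet \cite[Theorem D]{lpt} then applies. Thus $\F$ is given by a closed rational 1-form on a generically finite cover, or is the pull-back of a Riccati foliation, or has monodromy coming from a polydisk Shimura modular orbifold.

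\subsection{Integrability to finite order}
Being a center amounts to infinitely many conditions on a singular point. Only finitely many of them matter in Theorem \ref{THM:A}, and their number depends neither on $X$ nor on $\F$.

We call a singular point $p$ \emph{integrable to order $m$} if there are germs of holomorphic 1-forms $\omega_0,\dots,\omega_m$ at $p$ such that $\omega_0$ defines $\F$, has an isolated zero, and
\begin{equation}\label{E:GV}
d\omega_k+\sum_{i+j=k+1} j\,\omega_i\wedge\omega_j=0,\qquad 0\le k\le m-1 .
\end{equation}
These are the first steps of the Godbillon--Vey algorithm used by Malgrange \cite{mal}. For $m=1$ the condition says that $p$ is not a persistent singularity \cite{mmq}, that is, the first transverse jet sequence of the Bott connection is right exact at $p$ \cite[Section 4.2]{faz2}. A closed form is integrable to every order. A point with linear part $d(xy)$ is integrable to order $m$ as soon as its first $m-1$ focal values vanish (Lemma \ref{L:focal}).

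We call $p$ a \emph{base point} if $\F$ is defined near $p$ by a form $g\,df-f\,dg$ with an isolated zero, where $f(p)=g(p)=0$. Radial points are base points, so the following result contains Theorem \ref{THM:A}.

\begin{THM}\label{THM:B}
Let $\F$ be a foliation on a smooth projective surface. If each singular point of $\F$ is a base point or is integrable to order $8$, then $\F$ is transversely projective.
\end{THM}

As a consequence, finitely many conditions at all the singular points force infinitely many conditions at each of them.

\begin{COR}\label{COR:C}
In the setting of Theorem \ref{THM:B}, let $p$ be a singular point that is integrable to order $8$ and lies on no invariant algebraic curve. Then $\F$ is defined near $p$ by a closed holomorphic 1-form with an isolated zero.
\end{COR}

For instance, suppose that $\F$ has no invariant algebraic curve, and that every singular point has linear part $d(xy)$ and first seven focal values equal to zero. Then every singular point is a center.

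\subsection{Pencils of plane curves}
On $\Pj^2$ a much shorter argument is available. It removes the additional hypotheses made in \cite[Section 6]{faz2}.

\begin{THM}\label{THM:D}
Let $\F$ be a foliation of degree $d$ on $\Pj^2$. If each singular point of $\F$ is a base point or is integrable to order $2$, then $d$ is even and $\F$ is a pencil of curves of degree $(d+2)/2$.
\end{THM}

\subsection{Earlier work}
When there are no singular points, Theorem \ref{THM:A} follows from Brunella's classification of regular foliations \cite{bru}. When the conormal bundle is pseudoeffective, the transverse structure is known by work of Touzet \cite{tou}. The difficulty lies in the opposite case, where the normal bundle $N_\F$ has positive degree. The number of singular points is $c_2(X)+K_\F\cdot N_\F$, so this is the case one meets when there are many centers. Foliations with local first integrals have also been studied by Liu \cite{liu}, who proves algebraic integrability when $-K_\F$ is nef and $\F$ is $p$-closed for almost all primes.

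The idea of applying Bogomolov instability to transverse jets comes from \cite{faz2}, where first jets are used. We work with jets of higher order, in the language of Godbillon--Vey sequences \cite{clnlpt}. Several auxiliary arguments are adaptations of known ones, and we indicate their sources where they occur.

We do not know the smallest integer that can replace $8$. Nor do we know whether Theorem \ref{THM:A} extends to arbitrary singularities with local first integrals $x^ay^b$, $a\ne b$.

\subsection{Structure of the paper}
In Section \ref{S:atlas} we introduce Godbillon--Vey atlases and state the main technical result, Theorem \ref{T:main}. An atlas has a normal bundle $N$ with $N^2=0$. Section \ref{S:square} collects facts about such line bundles and proves Theorem \ref{T:main} when $N$ has non-positive degree. For positive degree there are two cases. In Section \ref{S:nonpos}, $N$ has no semipositive metric, and we construct a projective connection with few poles. In Section \ref{S:pos}, $N$ has such a metric, and we find an invariant Lie algebra inside the sheaves of transverse jets. The results stated above are deduced in Section \ref{S:proofs}.

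\section{Godbillon--Vey atlases and transverse jets}\label{S:atlas}

\subsection{Godbillon--Vey forms}
Let $W=\C[[t]]\de_t$, with $e_j=t^j\de_t$ and $[e_i,e_j]=(j-i)e_{i+j-1}$. Put $W_k=W/t^{k+1}W$, and denote all truncations onto $W_k$ by $\pi_k$. The bracket induces a map $W_k\times W_k\to W_{k-1}$. The \emph{order} of a non-zero element $\sum w_je_j$ is the least $j$ with $w_j\ne0$. Let $\Gamma_m$ be the group of series $g(t)=a_1t+a_2t^2+\cdots$, $a_1\neq 0$, under composition modulo $t^{m+2}$. It acts on $W_k$ for $k\le m$.

A \emph{Godbillon--Vey form of order $m$} is a holomorphic $W_m$-valued 1-form $\Omega=\sum\omega_je_j$ with $\omega_0\not\equiv0$ that satisfies (\ref{E:GV}), that is,
\begin{equation}\label{E:MC}
d\Omega+\tfrac12[\Omega,\Omega]=0\quad\text{in }W_{m-1}.
\end{equation}
Writing $\Omega(t)=\sum\omega_jt^j$, this says that $dt-\Omega(t)$ is integrable modulo $t^m$. A $\Gamma_m$-valued function $g$ acts by change of the variable $t$:
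\begin{equation}\label{E:gauge}
(g\cdot\Omega)(g(t))=g'(t)\,\Omega(t)+dg(t)\pmod{t^{m+1}} .
\end{equation}
This action preserves (\ref{E:MC}). It also makes sense for meromorphic or $C^\infty$ data.

\begin{lemma}\label{L:glue}
Two meromorphic Godbillon--Vey forms of order $m$ with proportional initial terms are related by a unique meromorphic $g$. It is holomorphic wherever both forms are holomorphic with non-zero initial terms.
\end{lemma}
\begin{proof}
A change $t\mapsto a_1t$ makes the initial terms equal. Suppose that the forms agree in degrees less than $k$, where $1\le k\le m$. Then (\ref{E:GV}) gives $\omega_0\wedge(\omega_k'-\omega_k)=0$, so $\omega_k'-\omega_k=(k+1)a\,\omega_0$ for some function $a$. The change $t\mapsto t+at^{k+1}$ adds this term to $\omega_k$ and does not affect lower degrees. The same computation gives uniqueness.
\end{proof}

\subsection{Atlases}
A \emph{Godbillon--Vey atlas of order $m$} on $X$ consists of an open covering $\{U_i\}$, Godbillon--Vey forms $\Omega_i$ of order $m$ on $U_i$, and holomorphic maps $g_{ij}:U_i\cap U_j\to\Gamma_m$ with $\Omega_i=g_{ij}\cdot\Omega_j$. By Lemma \ref{L:glue}, the $g_{ij}$ form a cocycle. Their linear coefficients define a line bundle $N$. The initial terms of the $\Omega_i$ glue to a section $\omega\in H^0(X,\Omega^1_X\otimes N)$, which defines a foliation $\F$. We allow $\omega$ to vanish along curves.

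\begin{ex}\label{Ex:haefliger}
Let $f_i$ be non-constant holomorphic functions such that $f_i=\varphi_{ij}(f_j)$ for local biholomorphisms $\varphi_{ij}$. Then $\Omega_i=-df_i\,e_0$ and $g_{ij}(t)=\varphi_{ij}(f_j+t)-\varphi_{ij}(f_j)$ form an atlas of any order.
\end{ex}

Near a regular point of $\F$ with submersive first integral $u$, we call $-du\,e_0$ the \emph{standard gauge}. By Lemma \ref{L:glue}, every atlas is related to it by a meromorphic change of gauge.

\begin{thm}\label{T:main}
The foliation defined by a Godbillon--Vey atlas of order $8$ on a smooth projective surface is transversely projective.
\end{thm}

The proof is the union of Propositions \ref{P:negative}, \ref{P:nonpos} and \ref{P:pos}. Until the end of Section \ref{S:pos}, we fix such an atlas and an ample divisor $H$.

\begin{lemma}\label{L:square}
We have $N^2=0$. If $N\cdot H\neq0$, then $H^1(X,N^{-1})\neq0$.
\end{lemma}
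\begin{proof}
In degree one, (\ref{E:gauge}) reads $\omega_1'=\omega_1+d\log a_1+2(a_2/a_1)\omega_0$. Hence $c_1(N)\in H^1(X,\Omega_X^1)$ is represented by a cocycle of multiples of $\omega$. It therefore comes from $H^1(X,N^{-1})$, and its square vanishes in $H^2(X,\Omega^2_X)$.
\end{proof}

\subsection{Projective connections}\label{SS:proj}
Every element of $\Gamma_3$ can be written uniquely as $\mu\circ n$, where
\[
\mu(t)=\frac{at}{1+\lambda t},\qquad n(t)=t+bt^3+ct^4 .
\]
The elements $n$ form a normal subgroup isomorphic to $\C^2$. Consider the families $(n_i)$ for which every $n_ig_{ij}n_j^{-1}$ has the form $\mu$ in $\Gamma_3$. They are the sections of a torsor under a vector bundle $\U$, with
\begin{equation}\label{E:U}
0\to N^{-3}\to\U\to N^{-2}\to0,
\end{equation}
where $b$ is the coordinate on the quotient. Forgetting $c$, we get a torsor $\PP$ under $N^{-2}$.

By (\ref{E:gauge}), the first four coefficients of $n\cdot\Omega$ are $\omega_0$, $\omega_1$, $\omega_2+3b\omega_0$ and
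\begin{equation}\label{E:eta}
\eta=\omega_3+db+2b\,\omega_1+4c\,\omega_0 .
\end{equation}
A change of the form $\mu$ sends forms $\Omega(t)$ quadratic in $t$ to quadratic ones, so it multiplies the coefficient of $e_3$ by $a^{-2}$. Thus a section $(b,c)$ gives a 1-form $\eta$ with values in $N^{-2}$. The \emph{curvature}
\[
\kappa(b)=\omega\wedge\eta
\]
depends only on $b$, and is a section of $\Omega^2_X\otimes N^{-1}$. In the standard gauge, $6b$ transforms as a projective connection in the classical sense, and $\kappa(b)=-du\wedge db$.

\begin{lemma}\label{L:proj}
If $\PP$ has a meromorphic section of zero curvature outside a finite set, then $\F$ is transversely projective.
\end{lemma}
\begin{proof}
On a surface, equations (\ref{E:GV}) can be solved successively with rational forms. Use the resulting rational Godbillon--Vey form as a gauge, by Lemma \ref{L:glue}. The section becomes a function $b$, which is rational by Levi's extension theorem. Since $\omega_0\wedge\eta=0$, the first three equations (\ref{E:GV}) for $n\cdot\Omega$ say that $(\omega_0,\omega_1,\omega_2+3b\omega_0)$ satisfies (\ref{E:sl2}).
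\end{proof}

\subsection{The sheaves of transverse jets}
For $k\le 8$, let $\W_k$ be the vector bundle with fiber $W_k$ defined by the cocycle $g_{ij}$. It is filtered by order, with graded pieces $N^{1-j}$, $0\le j\le k$. It carries a bracket $\W_k\otimes\W_k\to\W_{k-1}$ and an operator
\[
\nabla=d+\ad\Omega_i:\W_k\to\Omega^1_X\otimes\W_{k-1},
\]
which is a derivation of the bracket. In the standard gauge,
\begin{equation}\label{E:spencer}
\nabla w=\sum_{j<k}\big(dw_j-(j+1)w_{j+1}\,du\big)e_j .
\end{equation}
Thus, where $\omega\neq0$, $\W_k$ is the bundle of $k$-jets of transverse vector fields $\xi(u)\de_u$. It is the $k$-th sheaf of transverse jets of the Bott connection on the normal bundle, in the sense of \cite{faz1,faz2}. By the \emph{generic fiber} of a bundle we mean its $\C(X)$-vector space of rational sections.

\begin{lemma}\label{L:ode}
Let $\h\neq0$ be a subspace of the generic fiber of $\W_4$ whose non-zero elements have order at most $2$. If $\nabla\h\subset\Omega^1_X\otimes\pi_3\h$, then $\F$ is transversely projective.
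\end{lemma}
\begin{proof}
Let $r=\dim\h\le3$, and work in the standard gauge near a regular point of $\F$. By (\ref{E:spencer}), if $\h$ has an element of order $j\ge1$, it has one of order $j-1$. Hence the orders are $0,\dots,r-1$, and $\pi_r\h$ is defined by one relation $w_r=\sum_{j<r}c_jw_j$. Applying $\nabla$ along the leaves shows that the meromorphic functions $c_j$ depend only on $u$. So $\h$ defines an equation
\[
\xi^{(r)}+p_{r-1}(u)\xi^{(r-1)}+\dots+p_0(u)\xi=0
\]
for transverse vector fields, and this equation does not depend on the coordinate $u$.

If $r\le2$, the Wronskian of a basis of solutions is a vector field $\zeta(u)\de_u$, well defined up to a constant factor. Write a rational form defining $\F$ as $\omega_0=f\,du/\zeta$. Then $\omega_1=d\log f$ is a well-defined meromorphic form outside the singular set, hence rational, and $(\omega_0,\omega_1,0)$ satisfies (\ref{E:sl2}).

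If $r=3$, we compare with the operator $\xi\mapsto\xi'''+2P\xi'+P'\xi$, which is invariantly attached to a projective connection $P$. We see that $p_2\,du$ is a well-defined 1-form. If it is non-zero, it is a closed rational form defining $\F$. If it is zero, then $p_1/2$ transforms as a projective connection, and Lemma \ref{L:proj} applies.
\end{proof}

\section{Line bundles with self-intersection zero}\label{S:square}

\subsection{The positive cone}
Let $\cone$ be the set of real numerical classes $\alpha$ with $\alpha^2\ge0$ and $\alpha\cdot H\ge0$. By the Hodge index theorem, $\cone$ is a convex cone, $\alpha\cdot\beta\ge0$ on $\cone$, and two non-zero elements with $\alpha\cdot\beta=0$ are proportional. Elements of $\cone$ are pseudoeffective, and those of positive square are big. An element of $\cone$ that is not nef is big, because the positive part of its Zariski decomposition has larger square.

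A line bundle is \emph{semipositive} if it has a smooth metric with semipositive curvature. By the $\de\db$-lemma, this depends only on the ray spanned by its numerical class.

We will use the following classical results. If $Q$ is a torsion-free $H$-stable sheaf of rank $r$, then $2\ch_2(Q)\le c_1(Q)^2/r$ \cite{bog}. When equality holds, $Q$ is locally free and has a projectively flat Hermitian metric \cite{don}, \cite[Chapter IV]{kob}. If $\Delta$ is a simple normal crossing divisor, $\Omega^1_X(\log\Delta)$ contains no big line bundle (Bogomolov--Sommese, \cite[Corollary 6.9]{ev}).

\subsection{Twisted 1-forms}
The first lemma is the integration by parts of Demailly \cite{dem}, applied to forms that need not be holomorphic. We write $\{\,,\}$ for the sesquilinear pairing of forms with values in a Hermitian bundle.

\begin{lemma}\label{L:stokes}
Let $Q$ be a Hermitian holomorphic bundle on a compact complex surface. Suppose that its Chern connection $D=\de+\db$ satisfies $iD^2=\mu\theta\cdot\mathrm{id}$, with $\mu\in\mathbb R$ and $\theta$ a real $(1,1)$-form. If $\beta$ is a smooth $Q$-valued $(1,0)$-form with $\{\db\beta,\db\beta\}=0$, then
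\[
\int\{\de\beta,\de\beta\}=\mu\int\theta\wedge i\{\beta,\beta\}.
\]
The integrand on the left is non-negative, and vanishes only where $\de\beta=0$.
\end{lemma}
\begin{proof}
Integrate $d\{\beta,D\beta\}=\{D\beta,D\beta\}-\{\beta,D^2\beta\}$. The mixed terms in $\{D\beta,D\beta\}$ vanish for reasons of type, and $\de\beta$ has type $(2,0)$.
\end{proof}

\begin{lemma}\label{L:simpson}
Let $\Lambda$ be a line bundle with $\Lambda^2=0$ and $\Lambda\cdot H>0$, and let $\beta\in H^0(X,\Omega^1_X\otimes\Lambda^{-1})$ be non-zero. Then $\Lambda$ is semipositive, and the foliation defined by $\beta$ is transversely projective.
\end{lemma}
\begin{proof}
The field $\beta:\Lambda\to\Omega^1_X\otimes\Oh_X$ makes $\Lambda\oplus\Oh_X$ a system of Hodge bundles. It is stable, because invariant subsheaves of rank one lie in $\Oh_X$, and it has $c_1^2=4c_2$. By Simpson's theorem \cite[Theorem 1 and Sections 8--9]{sim}, there are metrics on the two summands for which $D+\beta+\beta^*$ is projectively flat. The diagonal entries of the curvature show that the curvature of $\Lambda$ is a positive multiple of $i\{\beta,\beta\}$. The summand $\Lambda$ defines an equivariant holomorphic map from the universal cover of $X$ to the unit disc, with differential $\beta$. This gives the transverse structure.
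\end{proof}

\begin{prop}\label{P:negative}
If $N\cdot H\le0$, then $\F$ is transversely projective.
\end{prop}
\begin{proof}
If $N\cdot H<0$, apply Lemma \ref{L:simpson} to $\Lambda=N^{-1}$ and $\beta=\omega$. If $N\cdot H=0$, then $N\equiv0$, so $N$ has a flat metric. Lemma \ref{L:stokes} gives $D\omega=0$. In a rational frame of $N$, we obtain (\ref{E:sl2}) with $\omega_2=0$.
\end{proof}

\subsection{Killing cohomology classes with poles}
The next lemma is the Bogomolov--Reider argument \cite{rei}, including its borderline case.

\begin{lemma}\label{L:reider}
Let $\Lambda$ be a line bundle with $\Lambda\in\cone$ and $\Lambda\cdot H>0$, and let $o\in H^1(X,\Lambda^{-1})$. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\Lambda^2=0$ and $\Lambda$ is semipositive.
\item There is a divisor $E\ge0$ such that $o$ vanishes in $H^1(X,\Lambda^{-1}(E))$, and $M=\Lambda-2E$ satisfies $M\in\cone$ and $M^2\ge\Lambda^2$. If $M^2=\Lambda^2$, then $\Lambda(-E)$ is trivial on the scheme $E$. If $M\equiv0$, then $\Lambda$ is nef.
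\end{enumerate}
\end{lemma}
\begin{proof}
If $o=0$, take $E=0$. Otherwise, consider the extension $0\to\Oh_X\to V\to\Lambda\to0$ with class $o$. If $V$ is stable, then $\Lambda^2\le4c_2(V)=0$, and $V$ has a projectively flat metric. The curvature of the subbundle $\Oh_X$ is at most half that of $\det V=\Lambda$, which gives (a).

If $V$ is not stable, it has a saturated invertible subsheaf $L$ with $2L\cdot H\ge\Lambda\cdot H$. The map $L\to\Lambda$ is non-zero, so $L=\Lambda(-E)$ with $E\ge0$, and $o$ vanishes in $H^1(X,L^{-1})$. Let $\ell$ be the length of the zero scheme of $L\to V$. From $0=c_2(V)=E\cdot(\Lambda-E)+\ell$ we get $M^2=\Lambda^2+4\ell$. Also $M\cdot H\ge0$. If $\ell=0$, then $L$ is a subbundle, and along $E$ it coincides with $\Oh_X$.

Finally, let $M\equiv0$. Then $\ell=0$ and $\Lambda\equiv2E\equiv 2L$. So $\Lambda$ has degree zero on the components of $E$, and non-negative degree on all other curves.
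\end{proof}

\section{Normal bundles without semipositive metrics}\label{S:nonpos}

In this section, $N\cdot H>0$ and $N$ is not semipositive. Hence case (a) of Lemma \ref{L:reider} never occurs for a positive multiple of $N$.

We will also use the following remark. Suppose that $N$ is nef and that $\Lambda$ is numerically a multiple of $N$. In case (b) we have $0\le N\cdot M=-2N\cdot E\le0$. Therefore $M$ and $E$ are numerically multiples of $N$, and $M^2=\Lambda^2=0$.

\subsection{Divisors proportional to the normal bundle}

\begin{lemma}\label{L:divisors}
Suppose that $N$ is nef and numerically proportional to a non-zero effective divisor. Then there is an effective divisor $Z$ with connected support such that the effective divisors numerically proportional to $N$ are exactly the integer multiples of $Z$.
\end{lemma}
\begin{proof}
Two non-zero such divisors $E,E'$ cannot be disjoint. Indeed, after taking multiples, $\Oh_X(E-E')$ has a flat metric. If $s,s'$ are the canonical sections, $|s|^2+|s'|^2$ then defines a semipositive metric on $\Oh_X(E)$.

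Every component of such a divisor $E$ is orthogonal to $N$, hence to $E$. So each connected component of $E$ has square zero and is proportional to $N$. It follows that $E$ is connected.

Given $E$ and $E'$, let $\lambda$ be the largest rational number with $E''=E-\lambda E'\ge0$. Some component of $E'$ is not in the support of $E''$. All components of $E'$ are orthogonal to $E''$, and $E'$ is connected, so $E'$ is disjoint from $E''$. Therefore $E''=0$. We take for $Z$ the primitive integral divisor on the ray of $E$.
\end{proof}

The next lemma is a variant of Neeman's bound on the Ueda type of a curve \cite{nee}; see also \cite{clpt}.

\begin{lemma}\label{L:neeman}
With $Z$ as above, let $L\equiv jZ$ and $L'\equiv j'Z$ be line bundles, where $j,j'$ are positive integers. If $L$ is trivial on $Z_{\rm red}$ and $L'$ is trivial on $eZ$, then $e\le j$.
\end{lemma}
\begin{proof}
Suppose that $e>j$. The bundle $L^{j'}\otimes L'^{-j}$ is numerically trivial, hence unitary flat. It has a nowhere vanishing section on $Z_{\rm red}$, which is parallel by the maximum principle. So it is trivial in a neighborhood of $Z$, and $L^{j'}$ is trivial on $eZ$.

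Since $Z$ is connected, the kernel of $\Pic(eZ)\to\Pic(Z_{\rm red})$ is isomorphic, through the exponential, to $H^1$ of the nilradical. It is thus torsion-free, and $L$ itself is trivial on $eZ$.

Let $\sigma$ be a nowhere vanishing section of $L^{-1}|_{eZ}$, with coboundary $o\in H^1(X,L^{-1}(-eZ))$. By Lemma \ref{L:reider} and the remark above, $o$ vanishes in $H^1(X,L^{-1}(-(e-i)Z))$ for some $i\ge0$ with $2i\le j+e<2e$. Hence the non-zero section $\sigma|_{(e-i)Z}$ lifts to $H^0(X,L^{-1})$. But this space is zero.
\end{proof}

\subsection{A projective connection with few poles}

\begin{prop}\label{P:nonpos}
If $N\cdot H>0$ and $N$ is not semipositive, then $\F$ is transversely projective.
\end{prop}
\begin{proof}
Let $o\in H^1(X,\U)$ be the class of the torsor of Section \ref{SS:proj}. By Lemma \ref{L:reider}, its image in $H^1(X,N^{-2})$ is killed by a divisor $E_2\geq 0$ with
\[
M_2=2N-2E_2\in\cone .
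\]
By (\ref{E:U}), the image of $o$ in $H^1(X,\U(E_2))$ comes from a class in $H^1(X,N^{-3}(E_2))$. We apply Lemma \ref{L:reider} to this class, with $\Lambda=3N-E_2=2N+M_2/2$. Case (a) would make $M_2$ proportional to $N$, and then $N$ would be semipositive. So the class is killed by a divisor $E_3\ge0$ with
\[
M_3=3N-E_2-2E_3\in\cone,\qquad M_3^2\ge(2N+M_2/2)^2 .
\]
The torsor therefore has a meromorphic section $(b,c)$, where the poles of $b$ are bounded by $E_2$ and those of $c$ by $E_2+E_3$. Let $\eta$ be the form (\ref{E:eta}). By Lemma \ref{L:proj}, it suffices to prove that $\eta=0$. We assume that $\eta\ne0$.

\smallskip
\emph{Step 1: $N$ is nef.} Put $\Lambda_3=2N-E_2-E_3=M_2/4+M_3/2\in\cone$. On a log resolution of $E_2$, formula (\ref{E:eta}) shows that $\eta$ is a logarithmic 1-form with values in the pull-back of $\Lambda_3^{-1}$. By the Bogomolov--Sommese theorem, $\Lambda_3$ is not big. Hence $M_2^2=M_3^2=M_2\cdot M_3=0$. The lower bound on $M_3^2$ then gives $N\cdot M_2=0$, so $M_2$ is a multiple of $N$.

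If $M_2\equiv0$, then $N$ is nef by Lemma \ref{L:reider}. Otherwise $\Lambda_3$ is a positive multiple of $N$. Then $N$ is not big, and so it is nef.

\smallskip
\emph{Step 2: $E_2\equiv N$.} By Lemma \ref{L:square}, $H^1(X,N^{-1})$ has a non-zero class. By Lemma \ref{L:reider}, it is killed by a divisor $E_1>0$ with $N-2E_1\in\cone$. By the remark at the beginning of this section, $E_1,E_2,E_3$ are numerically multiples of $N$. Moreover, $N(-E_1)$ is trivial on $E_1$, and $N^2(-E_2)$ is trivial on $E_2$.

Using Lemma \ref{L:divisors}, write $E_i=m_iZ$ and $N\equiv\nu Z$, with $\nu\in\mathbb Q$. Then
\[
2\le2m_1\le\nu,\qquad m_2\le\nu,\qquad m_2+2m_3\le3\nu .
\]
By (\ref{E:eta}), $\eta$ is a holomorphic section of $\Omega^1_X\otimes N^{-2}(rZ)$, where $r=m_2+\max(m_3,1)$. If $r<2\nu$, Lemma \ref{L:simpson} makes $N$ semipositive. So $r\ge2\nu$. Since $m_2+1<2\nu$, we get $m_2+m_3\ge2\nu$. Therefore
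\[
m_2=2(m_2+m_3)-(m_2+2m_3)\ge\nu,
\]
and $m_2=\nu$.

\smallskip
\emph{Step 3: conclusion.} Apply Lemma \ref{L:neeman} to $L=N(-E_1)\equiv(\nu-m_1)Z$ and $L'=N^2(-E_2)\equiv\nu Z$, with $e=\nu$. It gives $\nu\le\nu-m_1$, a contradiction.
\end{proof}

\section{Semipositive normal bundles}\label{S:pos}

The goal of this section is the following statement.

\begin{prop}\label{P:pos}
If $N\cdot H>0$ and $N$ is semipositive, then $\F$ is transversely projective.
\end{prop}

Fix a Kähler form in $c_1(H)$, and a metric on $N$ with curvature $\theta=iD^2\ge0$. We write $D=\de+\db$ for the Chern connection on every power of $N$. The open set $X_+=\{\theta\neq0\}$ is not empty. The metric will produce a second foliation $\G$, which we compare with $\F$.

\subsection{The second foliation}
The following observation underlies the injectivity theorem of Enoki \cite{eno}.

\begin{lemma}\label{L:harmonic}
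If $\alpha$ is a harmonic $(0,1)$-form with values in $N^{-k}$, $k\ge1$, then $D\alpha=0$ and $\theta\wedge\alpha=0$. In particular, $\bar\alpha$ is a $D$-closed holomorphic 1-form with values in $N^k$.
\end{lemma}
\begin{proof}
The Bochner--Kodaira--Nakano identity expresses $0$ as the sum of $\|\de\alpha\|^2$ and a positive multiple of $\int\theta\wedge i\{\bar\alpha,\bar\alpha\}$. Both terms are non-negative.
\end{proof}

By Lemmas \ref{L:square} and \ref{L:harmonic}, there is a non-zero $\gamma\in H^0(X,\Omega^1_X\otimes N)$ with $D\gamma=0$ and $\theta\wedge\gamma=0$. Let $\G$ be the foliation it defines.

Near a point where $\gamma\neq0$, choose coordinates $(x,y)$ and a holomorphic frame of $N$ in which $\gamma=dx$. We call this an \emph{adapted chart}. Since $D\gamma=0$, the norm of the frame and the connection form $\vartheta$ depend only on $x$. A form is \emph{transverse} if it involves only $dx$ and $d\bar x$ in adapted charts. For example, $\theta$ is transverse.

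For $\alpha$ as in Lemma \ref{L:harmonic}, the holomorphic form $\bar\alpha\wedge\gamma$ vanishes on $X_+$, hence everywhere. Thus $\alpha$ is transverse. Since $D\alpha=0$, its coefficient depends only on $x$.

\subsection{The harmonic gauge}
The kernel of $\Gamma_8\to\C^*$ is unipotent. So there are $C^\infty$ maps $g_i$ from $U_i$ to this kernel such that every $g_ig_{ij}g_j^{-1}$ is linear in $t$. They identify $\W_k$, as a $C^\infty$ bundle, with $\bigoplus_{j\le k}N^{1-j}$. By (\ref{E:gauge}),
\[
g_i\cdot\Omega_i=-\vartheta\, e_1+B+\alpha,\qquad B=\sum_{j\ge0}B_je_j,\quad\alpha=\sum_{j\ge2}\alpha_je_j .
\]
Here $B_j$ and $\alpha_j$ are global forms with values in $N^{1-j}$, of types $(1,0)$ and $(0,1)$ respectively, and $B_0=\omega$. Since $\alpha=\db g_i\circ g_i^{-1}$, we have $\db\alpha+\frac12[\alpha,\alpha]=0$ in $W_8$.

We can arrange that all the $\alpha_j$ are harmonic. Indeed, if $\alpha_2,\dots,\alpha_{j-1}$ are harmonic, they are transverse and their wedge products vanish. Hence $\db\alpha_j=0$. A further change $t\mapsto t+st^j$, with $s$ a smooth section of $N^{1-j}$, adds $\db s$ to $\alpha_j$ and preserves the preceding terms.

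In an adapted chart, write $\alpha=a(x)\,d\bar x$ and $B=A\,dy+C\,dx$. Then
\[
\nabla_x=\de_x+\ad\big(C-\vartheta(\de_x)e_1\big),\qquad\nabla_y=\de_y+\ad A .
\]
Among the components of (\ref{E:MC}) are the following identities in $W_7$:
\begin{equation}\label{E:local}
\de_{\bar y}A=\de_{\bar y}C=0,\qquad\de_{\bar x}A+[a,A]=0,\qquad\nabla_xA=\de_yC .
\end{equation}

For $k\le7$, the holomorphic structure of $\W_k$ is $\db+\ad\alpha$. So (\ref{E:local}) shows that $A$, or globally $B\wedge\gamma$, is a holomorphic section of $\W_k\otimes\Omega_X^2\otimes N$.

Likewise $\de_y$, or globally $w\mapsto\de w\wedge\gamma$, preserves holomorphic sections. It is a partial connection along $\G$ on $\W_k$, which commutes with truncations and is a derivation of the bracket. We call a saturated subsheaf \emph{basic} if this partial connection preserves it. We give $\W_k$ the direct sum metric. In an adapted chart, a basic subbundle and the orthogonal projection onto it depend only on $x$.

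\subsection{The non-negative part of the sheaves of transverse jets}
Let $k\le7$. Choose a filtration $0=S_0\subset\dots\subset S_l=\W_k$ whose quotients $Q_i$ are torsion-free and $H$-stable, with non-increasing slopes $\mu_i$. Let $\g_k$ be the step formed by the quotients with $\mu_i\ge0$. It is a step of the Harder--Narasimhan filtration. The next lemma is analogous to the description of numerically flat bundles in \cite{dps}.

\begin{lemma}\label{L:HN}
Each $S_i$ is a basic subbundle. Each $Q_i$ has a Hermitian metric with curvature $x_i\theta\cdot\mathrm{id}$, where $x_i=\mu_i/(N\cdot H)$.
\end{lemma}
\begin{proof}
Let $r_i$ be the rank of $Q_i$. Write
\[
\xi_i=c_1(Q_i)/r_i=x_iN+y_iH+\zeta_i,
\]
with $\zeta_i$ orthogonal to $N$ and $H$. Then $\xi_i^2=2y_i\mu_i-y_i^2H^2+\zeta_i^2$.

Since $\W_k$ is filtered by powers of the nef bundle $N$, every subsheaf $S$ has $c_1(S)\cdot N\le0$. So $Y_j=\sum_{i\le j}r_iy_i\le0$, with $Y_l=0$, and
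\[
\sum_i r_iy_i\mu_i=\sum_{j<l}Y_j(\mu_j-\mu_{j+1})\le0 .
\]
On the other hand, Bogomolov's inequality gives $0=2\ch_2(\W_k)\le\sum r_i\xi_i^2$. By the Hodge index theorem, all $y_i$ and $\zeta_i$ vanish, and each $Q_i$ attains equality in Bogomolov's inequality. Thus $Q_i$ is locally free and has a projectively flat metric. A conformal change makes its curvature equal to $x_i\theta\cdot\mathrm{id}$.

The Chern connection of $\W_k$ is $D+\ad\alpha-(\ad\alpha)^*$. In an adapted chart its connection form is transverse and depends only on $x$. So its curvature has zero wedge product with $\theta$. Since $c_1(S_i)\cdot N=0$, the Chern--Weil formula for the subbundle $S_i$ shows that its second fundamental form also has zero wedge product with $\theta$. Thus $\de_y$ preserves $S_i$ on $X_+$, and hence everywhere.
\end{proof}

\begin{lemma}\label{L:A}
The section $A$ takes values in $\g_k$.
\end{lemma}
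\begin{proof}
Suppose that $A$ takes values in $S_i$, with $\mu_i<0$. We show that it takes values in $S_{i-1}$. Let $\Pi$ be the orthogonal projection onto $S_i$, and let $\beta$ be the image of $\Pi B$ in $Q_i$. Locally $\Pi B=A\,dy+\Pi(x)C\,dx$, so (\ref{E:local}) shows that $\db\beta$ is transverse. In particular $\{\db\beta,\db\beta\}=0$.

Apply Lemma \ref{L:stokes} with the metric of Lemma \ref{L:HN}. As $x_i<0$, we get $\theta\wedge i\{\beta,\beta\}=0$, so $\beta\wedge\gamma=0$ on $X_+$. But $\beta\wedge\gamma$ is the image of $A$ in $Q_i$, which is holomorphic. Hence it vanishes identically.
\end{proof}

\begin{lemma}\label{L:g}
For $2\le k\le7$, the non-zero elements of the generic fiber of $\g_k$ have order at most $2$. Moreover, $\pi_{k-1}\g_k\subset\g_{k-1}$ and $[\g_k,\g_k]\subset\g_{k-1}$.
\end{lemma}
\begin{proof}
Let $J$ be the set of orders that occur in $\g_k$. Then
\[
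0\le c_1(\g_k)\cdot H\le\sum_{j\in J}(1-j)\,N\cdot H,
\]
which is impossible if $J$ contains some $j\ge3$. All Harder--Narasimhan slopes of $\g_k$ and of $\g_k\otimes\g_k$ are non-negative, while those of $\W_{k-1}/\g_{k-1}$ are negative. This gives both inclusions.
\end{proof}

\subsection{Proof of Proposition \ref{P:pos} when $\F=\G$}
Here $A_0=0$ and $C_0\not\equiv0$. Suppose that $A_0=\dots=A_j=0$ for some $j\le2$. Then $B_j$ is transverse, and so is $\db B_j$ by (\ref{E:local}). Lemma \ref{L:stokes} gives $\de B_j=0$, that is, $\de_yC_j=0$. The $e_j$-component of $\nabla_xA=\de_yC$ now reads $(j+1)C_0A_{j+1}=0$. By induction, $D\omega=0$ and $\omega\wedge B_3=0$.

Suppose that $\alpha_3\neq0$. Then $\bar\alpha_3=\sigma\omega$ for a non-zero meromorphic section $\sigma$ of $N$. Both $\bar\alpha_3$ and $\omega$ are $D$-closed, so $D\sigma\wedge\omega=0$. Therefore $\omega/\sigma$ is a closed rational 1-form defining $\F$.

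Suppose that $\alpha_3=0$. Writing $g_i=\mu_i\circ n_i$ in $\Gamma_3$, the $n_i$ define a $C^\infty$ section $b$ of $\PP$, and formula (\ref{E:eta}) holds with $\eta=B_3+\alpha_3$. Its $(0,1)$-part gives $\db b=0$. Thus $b$ is holomorphic, and $\kappa(b)=\omega\wedge B_3=0$. We conclude by Lemma \ref{L:proj}. \qed

\subsection{Proof of Proposition \ref{P:pos} when $\F\neq\G$}
Now $A_0\not\equiv0$. From here on, $\g_k$ denotes the generic fiber. By Lemmas \ref{L:A} and \ref{L:g}, the truncations $\g_7\to\g_6\to\g_5\to\g_4$ are injective, and these four spaces have dimension $1$, $2$ or $3$. So there is $k\in\{5,6,7\}$ such that $\g_k\to\g_{k-1}$ is bijective. Through this bijection, we regard the bracket of two elements of $\g_k$ as an element of $\g_k$.

Let $\h_0\subset\g_k$ be the smallest subspace that contains $A$ and is stable under $\de_y$. Put $\h=\h_0+[\h_0,\h_0]$. This space is stable under $\de_y$. It is also closed under the bracket, since $\h\neq\h_0$ forces $\dim\h=3$ and $\h=\g_k$. Let $S\subset\W_k$ be the basic subsheaf with generic fiber $\h$.

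\smallskip
\emph{Step 1: $\de_yC$ takes values in $S$.} Let $\Pi^\perp$ be the orthogonal projection onto $S^\perp$. After blowing up finitely many points, $S$ extends to a subbundle of the pull-back of $\W_k$, and $\Pi^\perp B$ becomes a smooth form. Since $A$ takes values in $S$, near a general point we have $\Pi^\perp B=\Pi^\perp(x)C\,dx$.

By (\ref{E:local}), each component of this form in $\bigoplus N^{1-j}$ is transverse and has transverse $\db$. Lemma \ref{L:stokes}, applied on the blow-up to each component, gives $\de(\Pi^\perp B)=0$. This means that $\Pi^\perp\de_yC=0$.

\smallskip
\emph{Step 2: $\nabla$ preserves $\h$.} We work near a general point. The formula $\nabla_y=\de_y+\ad A$ shows that $\nabla_y\h\subset\pi_{k-1}\h$. Differentiating the last identity of (\ref{E:local}) $j$ times with respect to $y$, we obtain in $W_{k-1}$
\[
\nabla_x(\de_y^jA)=\de_y^{j+1}C-\sum_{i=1}^j\binom ji\big[\de_y^iC,\de_y^{j-i}A\big].
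\]
By Step 1, and because $S$ does not depend on $y$, the right-hand side lies in $\pi_{k-1}S$. The sections $\de_y^jA$ span $\h_0$, so $\nabla_x\h_0\subset\pi_{k-1}\h$. Since $\nabla$ is a derivation of the bracket, it follows that
\[
\pi_{k-2}\nabla\h\subset\Omega^1_X\otimes\pi_{k-2}\h .
\]

As $k-2\ge3$, the space $\pi_4\h$ satisfies $\nabla(\pi_4\h)\subset\Omega^1_X\otimes\pi_3\h$. It is non-zero, and its non-zero elements have order at most $2$ by Lemma \ref{L:g}. Lemma \ref{L:ode} shows that $\F$ is transversely projective. This completes the proof of Proposition \ref{P:pos}, and of Theorem \ref{T:main}. \qed

\section{Foliations with singularities of pencil type}\label{S:proofs}

\subsection{Focal values}
A singular point with linear part $d(xy)$ has a formal normal form
\[
d(xy)+\sum_{s\ge1}c_s(xy)^s\,y\,dx .
\]
We say that its first $s$ focal values vanish if $c_1=\dots=c_s=0$.

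\begin{lemma}\label{L:focal}
A singular point with linear part $d(xy)$ whose first $m-1$ focal values vanish is integrable to order $m$.
\end{lemma}
\begin{proof}
Let $\m$ be the maximal ideal. In suitable holomorphic coordinates, the foliation is defined by a form $\omega_0$ congruent to $d(xy)$ modulo $\m^{2m}$. The coefficients of $\omega_0$ generate $\m$. So every 2-form with coefficient in $\m^r$, $r\ge1$, equals $\omega_0\wedge\beta$ with $\beta$ having coefficients in $\m^{r-1}$. Since $d\omega_0$ has coefficient in $\m^{2m-1}$, we can solve (\ref{E:GV}) successively, with the coefficients of $\omega_k$ in $\m^{2m-2k}$ for $1\le k\le m$.
\end{proof}

\subsection{Proofs of Theorem \ref{THM:B} and Corollary \ref{COR:C}}
Choose disjoint small balls around the singular points, and cover the regular locus by charts in the standard gauge. On a ball around a point that is integrable to order $8$, take the given Godbillon--Vey form.

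Each remaining singular point is a base point. There, blow up until $f/g$ becomes a holomorphic map to $\Pj^1$, and take the charts of Example \ref{Ex:haefliger} given by the two affine coordinates of $\Pj^1$. Away from the base point, this map is a submersion, because $g\,df-f\,dg$ has an isolated zero.

On all overlaps with the charts of the regular locus, the initial terms do not vanish. So Lemma \ref{L:glue} provides an atlas of order $8$ on a blow-up of $X$. Being transversely projective is a birational property, and Theorem \ref{THM:B} follows from Theorem \ref{T:main}.

For Corollary \ref{COR:C}, note that a triple (\ref{E:sl2}), completed by $\omega_3=0$, is a rational Godbillon--Vey form of order $3$. It defines a meromorphic section $b$ of $\PP$ with zero curvature. In the standard gauge $b$ is a first integral, so any component of its polar divisor through $p$ is an invariant algebraic curve. Hence $b$ is holomorphic at $p$. The equation
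\begin{equation}\label{E:riccati}
dt=\omega_0+\omega_1t+(\omega_2+3b\omega_0)t^2
\end{equation}
is then holomorphic and integrable near $p$. It has a holomorphic first integral $\Phi$ near $(p,0)$ with $\de_t\Phi\neq0$. The differential of $\Phi|_{t=0}$ is a unit times $\omega_0$, as required. \qed

\subsection{Proof of Theorem \ref{THM:D}}
Let $R$ be the set of base points and $U=\Pj^2\setminus R$. As above, $\F$ has an atlas of order $2$ on $U$, with $N=\Oh(d+2)|_U$. The torsor $\PP$ and the curvature $\kappa$ are defined for atlases of order $2$, because $3\omega_0\wedge\omega_3=-d\omega_2-\omega_1\wedge\omega_2$.

On a punctured neighborhood of a base point, the map $f/g$ to $\Pj^1$ provides a holomorphic section of $\PP$. Hence $\PP$ extends to a torsor under $\Oh(-2d-4)$ on $\Pj^2$. Since $H^1(\Pj^2,\Oh(-2d-4))=0$, it has a global section $b$. The curvature $\kappa(b)$ is a holomorphic section of $\Oh(-d-5)$ on $U$, so it vanishes.

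The equations (\ref{E:riccati}) therefore glue to a flat $\Pj^1$-bundle on $U$, with the section $t=0$. As $U$ is simply connected, this section is a holomorphic map $U\to\Pj^1$, whose differential is locally a unit times $\omega_0$. The map is rational, say $F/G$ with $F$ and $G$ coprime of degree $e$. The form $G\,dF-F\,dG$ defines $\F$ and has only isolated zeros. Thus $2e=d+2$, and $\F$ is the pencil generated by $F$ and $G$. \qed

\begin{thebibliography}{99}

\bibitem{bog} F.~A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. \textbf{13} (1979), 499--555.

\bibitem{bru} M.~Brunella, \emph{Feuilletages holomorphes sur les surfaces complexes compactes}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{30} (1997), 569--594.

\bibitem{clnlpt} D.~Cerveau, A.~Lins Neto, F.~Loray, J.~V. Pereira, and F.~Touzet, \emph{Complex codimension one singular foliations and Godbillon--Vey sequences}, Mosc. Math. J. \textbf{7} (2007), 21--54.

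\bibitem{clpt} B.~Claudon, F.~Loray, J.~V. Pereira, and F.~Touzet, \emph{Compact leaves of codimension one holomorphic foliations on projective manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 1457--1506.

\bibitem{dem} J.-P. Demailly, \emph{On the Frobenius integrability of certain holomorphic $p$-forms}, Complex geometry (G\"ottingen, 2000), Springer, 2002, 93--98.

\bibitem{dps} J.-P. Demailly, T.~Peternell, and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem{don} S.~K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. (3) \textbf{50} (1985), 1--26.

\bibitem{eno} I.~Enoki, \emph{Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds}, Einstein metrics and Yang--Mills connections, Dekker, 1993, 59--68.

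\bibitem{ev} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{faz1} G.~Fazoli, \emph{Jets of flat partial connections}, arXiv:2505.11662.

\bibitem{faz2} G.~Fazoli, \emph{Jets of flat partial connections II}, arXiv:2509.13510.

\bibitem{kob} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{liu} Y.~Liu, \emph{Algebraic integrability of $p$-closed corank one foliations}, arXiv:2611.39254.

\bibitem{lpt} F.~Loray, J.~V. Pereira, and F.~Touzet, \emph{Representations of quasi-projective groups, flat connections and transversely projective foliations}, J. \'Ec. polytech. Math. \textbf{3} (2016), 263--308.

\bibitem{mal} B.~Malgrange, \emph{Frobenius avec singularit\'es, I. Codimension un}, Publ. Math. IH\'ES \textbf{46} (1976), 163--173.

\bibitem{mmq} C.~Massri, A.~Molinuevo, and F.~Quallbrunn, \emph{Foliations with persistent singularities}, J. Pure Appl. Algebra \textbf{225} (2021).

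\bibitem{nee} A.~Neeman, \emph{Ueda theory: theorems and problems}, Mem. Amer. Math. Soc. \textbf{81} (1989), no.~415.

\bibitem{rei} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem{sim} C.~T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem{tou} F.~Touzet, \emph{On the structure of codimension 1 foliations with pseudoeffective conormal bundle}, Foliation theory in algebraic geometry, Springer, 2016, 157--216.

\end{thebibliography}

\end{document}
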